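\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{R}
\DeclareMathOperator{\brk}{\underline{R}}
\DeclareMathOperator{\ark}{\widetilde{R}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Partial matrix multiplication and random covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vrana showed that the support rank of a partial matrix multiplication with an arbitrary pattern bounds the exponent of weighted matrix multiplication, both for square matrices and for all rectangular shapes that satisfy seven entropy inequalities. We give a short, self-contained proof of this theorem. Rather than mapping a power of the pattern onto a full box, we cover the box with a small number of random images and add the corresponding tensors. One second moment estimate then handles all admissible shapes at once, with one term for each inequality.
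\end{abstract}

\section{Introduction}

The exponent of matrix multiplication $\omega$ is the infimum of the numbers $\tau$ for which $O(n^\tau)$ arithmetic operations suffice to multiply $n\times n$ matrices. Upper bounds on it, beginning with Strassen's \cite{strassen}, typically come from a tensor of small rank whose powers can be turned into large matrix products. It is therefore useful to know which tensors can play this role. Background can be found in \cite[Chapter 15]{bcs}.

An early example, due to Bini, Capovani, Romani and Lotti \cite{bcrl}, is a matrix product with some of its terms missing. Consider in general
\begin{equation}\label{eq:partial}
T=\sum_{(i,j,k)\in\Lambda}\lambda_{i,j,k}\,x_{i,j}y_{j,k}z_{k,i},\qquad \lambda_{i,j,k}\neq0,
\end{equation}
where the \emph{pattern} $\Lambda$ is any finite set of at least two triples. Sch\"onhage \cite{schonhage} proved $\omega\le3\log\rk(T)/\log\lvert\Lambda\rvert$ when all weights $\lambda_{i,j,k}$ equal $1$ and the pattern comes from setting entries of the two factors to zero. He asked what happens if entries of the product are omitted as well. Cohn and Umans \cite{cohnumans} studied full patterns with arbitrary nonzero weights, and defined the corresponding exponent $\omega_s\le\omega$. Vrana \cite[Theorem 4.9]{vrana} combined the two settings by proving
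\begin{equation}\label{eq:intro}
\omega_s\le3\frac{\log\rk(T)}{\log\lvert\Lambda\rvert}
\end{equation}
for every tensor of the form \eqref{eq:partial}. His theorem also bounds the rectangular exponent $\omega_s(a_1,a_2,a_3)$ whenever the rates $a_1,a_2,a_3$ satisfy seven inequalities involving the entropies of a distribution on $\Lambda$.

We know of two earlier arguments. Vrana merges indices by random maps so that $\Lambda^n$ is sent \emph{onto} a box. To get surjectivity he conditions on the coordinates one at a time inside a type class, obtaining a doubly exponential tail bound. This reaches six corner points of the region of rates, and the rest is filled in by time sharing and linear programming duality. Recently Li \cite[Section 2.2]{li} proved that $\omega_s=\omega$, and gave a direct proof of \eqref{eq:intro} with $\omega$ on the left. Both are quick consequences of his untwisting lemma, which he extracted from OpenAI's work on the bound $\omega\le9/4$ \cite{openai}. The full route passes through a monomial degeneration, the border rank of truncated polynomial multiplication, the cancellation of a tensor factor, the Coppersmith--Winograd value and the asymptotic sum inequality.

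In this paper we prove Vrana's theorem, including all the rectangular bounds (\cref{thm:main}), from the Cauchy--Schwarz inequality and the weak law of large numbers. The point is that surjectivity is more than is needed. If a box is the union of $t$ images of $\Lambda^n$, then a generic sum of $t$ restrictions of $T^{\otimes n}$ is a weighted total matrix multiplication, and the factor $t$ does not affect the exponent as long as $t=2^{o(n)}$. So a random image only has to contain each given point with probability $2^{-o(n)}$. This follows from a second moment with eight terms, one of which is trivial, while the other seven are controlled by the seven hypotheses. In particular, no corner points or convexity arguments appear. We do not reprove $\omega_s=\omega$, which Vrana's theorem does not assert.

The individual ingredients have been used before. Merging indices by random maps, with generic scalars to prevent cancellation, is taken from \cite{vrana}. Combining independent incomplete copies of a tensor to cover its support is an idea of Karppa and Kaski \cite{karppakaski}; related devices appear in \cite{harris} and in the hole lemma of \cite{dwz}. The second moment computation is a version of the one that El Gamal and van der Meulen \cite{egvdm} used for the mutual covering lemma of information theory (see \cite[Lemma 8.2]{egk} for several variables). Our contribution is the observation that together they give the whole theorem directly.

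\Cref{sec:preliminaries} fixes the notation for tensors and entropy. In \cref{sec:supportrank} we recall the support rank and bound it for a union of images. \Cref{sec:partialmm} contains the covering lemma and the proof of the theorem.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Tensors}

As in \cite{vrana}, we work over an arbitrary infinite field $\mathbb{F}$. We write $[N]=\{1,\dots,N\}$, and $\log$ has base $2$. A \emph{tensor} is a trilinear form in three finite sets of variables $x,y,z$. Its \emph{rank} $\rk(T)$ is the least number of products of three linear forms, one in each set, that add up to $T$. Thus $\rk(T+T')\le\rk(T)+\rk(T')$ and $\rk(T\otimes T')\le\rk(T)\rk(T')$. The rank does not increase under \emph{restriction}, which replaces each variable by a linear form in variables of the same kind.

The asymptotic rank $\ark(T)=\lim_{n\to\infty}\rk(T^{\otimes n})^{1/n}$ and the border rank $\brk(T)$ satisfy $\ark(T)\le\brk(T)\le\rk(T)$ (\cite{bini}, see also \cite[Chapter 15]{bcs}). This standard fact is needed only to include the border rank in the statement of the theorem.

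\subsection{Entropy}

Let $P$ be a probability distribution on a set $\Lambda\subseteq I\times J\times K$, where $I,J,K$ are finite. For $u=(u_1,u_2,u_3)$ and $A\subseteq[3]$, put $u_A=(u_\ell)_{\ell\in A}$. The marginal of $P$ on these coordinates is $P_A$, and $H(P_A)=\E_{u\sim P}[-\log P_A(u_A)]$ is its entropy. For $A=\emptyset$ this means $P_A(u_A)=1$ and $H(P_A)=0$.

We view $\Lambda^n$ as a subset of $I^n\times J^n\times K^n$, carrying the product distribution $P^n$. If $u\sim P^n$, then $-\log P^n_A(u_A)$ is a sum of $n$ independent identically distributed variables with mean $H(P_A)$. By the weak law of large numbers, for every $\epsilon>0$ and all large $n$,
\begin{equation}\label{eq:typical}
\Pr_{u\sim P^n}\left[P^n_A(u_A)\le2^{-n(H(P_A)-\epsilon)}\text{ for all }A\subseteq[3]\right]\ge\frac12.
\end{equation}

\section{Support rank}\label{sec:supportrank}

The support rank was introduced in \cite{cohnumans}. We only need it for the following supports, for which we keep the notation of \cite{vrana}.

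\begin{definition}
For a nonempty pattern $\Lambda\subseteq I\times J\times K$, let $S_\Lambda$ be the common support of the tensors \eqref{eq:partial}. The \emph{support rank} $\rk_s(S_\Lambda)$ and the \emph{border support rank} $\brk_s(S_\Lambda)$ are the minima of $\rk(T)$ and $\brk(T)$ over these tensors. The \emph{asymptotic support rank} is $\ark_s(S_\Lambda)=\lim_{n\to\infty}\rk_s(S_{\Lambda^n})^{1/n}$.
\end{definition}

The tensor product of two tensors of the form \eqref{eq:partial} is again of this form, with the product pattern. Hence the support rank is submultiplicative and the limit exists. It also follows that $\ark_s(S_\Lambda)\le\ark(T)$ for every $T$ with support $S_\Lambda$, so
\begin{equation}\label{eq:chain}
\ark_s(S_\Lambda)\le\brk_s(S_\Lambda)\le\rk_s(S_\Lambda).
\end{equation}

Total matrix multiplication corresponds to a \emph{box} $[N_1]\times[N_2]\times[N_3]$. For $a_1,a_2,a_3\ge0$, the support rank exponents are
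\begin{equation}\label{eq:exponent}
\omega_s(a_1,a_2,a_3)=\lim_{n\to\infty}\frac1n\log\rk_s(S_{B_n}),\qquad B_n=\prod_{\ell=1}^3\bigl[\lfloor2^{a_\ell n}\rfloor\bigr],
\end{equation}
and $\omega_s=\omega_s(1,1,1)$. The three cyclic shifts of $B_n$ have the same support rank, and their product is a cube of side $\lvert B_n\rvert=2^{(a_1+a_2+a_3)n+O(1)}$. This gives the usual symmetrization inequality
\begin{equation}\label{eq:symmetrization}
(a_1+a_2+a_3)\,\omega_s\le3\,\omega_s(a_1,a_2,a_3).
\end{equation}

A \emph{product map} is a map of the form $(i,j,k)\mapsto(f(i),g(j),h(k))$, written $f\times g\times h$. For $t=1$ the next statement is \cite[Corollary 4.3]{vrana}, and the genericity argument used there works equally well for several maps.

\begin{proposition}\label{prop:union}
Let $\Lambda\subseteq I\times J\times K$, let $\phi_1,\dots,\phi_t:I\times J\times K\to I'\times J'\times K'$ be product maps, and let $\Lambda'=\phi_1(\Lambda)\cup\dots\cup\phi_t(\Lambda)$. Then $\rk_s(S_{\Lambda'})\le t\rk_s(S_\Lambda)$.
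\end{proposition}
\begin{proof}
Write $\phi_r=f_r\times g_r\times h_r$, and take $T$ as in \eqref{eq:partial} with $\rk(T)=\rk_s(S_\Lambda)$. For scalars $\xi_{r,i,j}$ and $\eta_{r,j,k}$, set
\begin{equation}
T'=\sum_{r=1}^t\sum_{(i,j,k)\in\Lambda}\lambda_{i,j,k}\,\bigl(\xi_{r,i,j}\,x_{f_r(i),g_r(j)}\bigr)\bigl(\eta_{r,j,k}\,y_{g_r(j),h_r(k)}\bigr)\,z_{h_r(k),f_r(i)}.
\end{equation}
Each inner sum is a restriction of $T$, so $\rk(T')\le t\rk(T)$. The only terms that can occur in $T'$ are $x_{i',j'}y_{j',k'}z_{k',i'}$ with $(i',j',k')\in\Lambda'$. The coefficient of each is a nonzero polynomial in $\xi$ and $\eta$, because different quadruples $(r,i,j,k)$ contribute different monomials $\xi_{r,i,j}\eta_{r,j,k}$. As $\mathbb{F}$ is infinite, the product of these polynomials is nonzero at some point, and there $T'$ has support $S_{\Lambda'}$.
\end{proof}

\section{Partial matrix multiplication}\label{sec:partialmm}

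It remains to cover a box with few images of a pattern.

\begin{lemma}\label{lem:cover}
Let $\mu$ be a probability distribution on $\Lambda\subseteq I\times J\times K$, let $B=[N_1]\times[N_2]\times[N_3]$, and write $N_A=\prod_{\ell\in A}N_\ell$. Suppose that, for some $\kappa\ge1$, the set
\begin{equation}
G=\{u\in\Lambda: N_A\,\mu_A(u_A)\le\kappa\text{ for all }A\subseteq[3]\}
\end{equation}
has $\mu(G)\ge1/2$. Then $B$ is the union of the images of $\Lambda$ under $t=\lfloor16\kappa\ln\lvert B\rvert\rfloor+1$ product maps.
\end{lemma}
\begin{proof}
Let $\phi=f\times g\times h$ be a random product map into $B$, with all values of $f$, $g$ and $h$ independent and uniform. Fix $w\in B$ and let $Z=\mu(G\cap\phi^{-1}(w))$, so that $\E Z=\mu(G)/\lvert B\rvert$.

If $u$ and $v$ agree exactly in the coordinates in $A$, then $\Pr[\phi(u)=\phi(v)=w]=N_A/\lvert B\rvert^2$. For given $u$ and $A$, the total mass of such $v$ is at most $\mu_A(u_A)$. Therefore
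\begin{equation}
\E Z^2\le\sum_{u\in G}\mu(u)\sum_{A\subseteq[3]}\frac{N_A\,\mu_A(u_A)}{\lvert B\rvert^2}\le\frac{8\kappa\,\mu(G)}{\lvert B\rvert^2},
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hit}
\Pr[w\in\phi(\Lambda)]\ge\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{\mu(G)}{8\kappa}\ge\frac1{16\kappa}.
\end{equation}
For $t$ independent copies of $\phi$, the expected number of points of $B$ missed by all the images is thus at most $\lvert B\rvert e^{-t/(16\kappa)}<1$. Some choice of the maps misses none.
\end{proof}

\begin{theorem}[{Vrana, \cite[Theorem 4.9]{vrana}}]\label{thm:main}
Let $P$ be a probability distribution on $\Lambda\subseteq I\times J\times K$, and suppose that $a_1,a_2,a_3\ge0$ satisfy
\begin{equation}\label{eq:conditions}
\sum_{\ell\in A}a_\ell\le H(P_A)\qquad\text{for each of the seven nonempty sets $A\subseteq[3]$.}
\end{equation}
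Then
\begin{equation}\label{eq:rectangular}
\omega_s(a_1,a_2,a_3)\le\log\ark_s(S_\Lambda)\le\log\brk_s(S_\Lambda)\le\log\rk_s(S_\Lambda).
\end{equation}
Moreover, every pattern with $\lvert\Lambda\rvert\ge2$ satisfies
\begin{equation}\label{eq:square}
\omega_s\le3\frac{\log\ark_s(S_\Lambda)}{\log\lvert\Lambda\rvert}\le3\frac{\log\rk_s(S_\Lambda)}{\log\lvert\Lambda\rvert}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $\epsilon>0$. By \eqref{eq:conditions}, the sides of the box $B_n$ in \eqref{eq:exponent} satisfy $N_A\le2^{nH(P_A)}$ for all $A$. So by \eqref{eq:typical}, for large $n$, \cref{lem:cover} applies to the pattern $\Lambda^n$ with $\mu=P^n$ and $\kappa=2^{\epsilon n}$. \Cref{prop:union} now yields
\begin{equation}
\rk_s(S_{B_n})\le\bigl(16\cdot2^{\epsilon n}\ln\lvert B_n\rvert+1\bigr)\rk_s(S_{\Lambda^n}).
\end{equation}
Since $\ln\lvert B_n\rvert=O(n)$, it follows that $\omega_s(a_1,a_2,a_3)\le\epsilon+\log\ark_s(S_\Lambda)$. Letting $\epsilon\to0$ and using \eqref{eq:chain} proves \eqref{eq:rectangular}.

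For \eqref{eq:square}, let $(U_1,U_2,U_3)$ have the uniform distribution $P$ on $\Lambda$, and take the conditional entropies $a_\ell=H(U_\ell\mid U_m:m<\ell)$. Conditioning does not increase entropy, so the chain rule gives
\begin{equation}
\sum_{\ell\in A}a_\ell\le\sum_{\ell\in A}H(U_\ell\mid U_m:m\in A,\ m<\ell)=H(P_A),
\end{equation}
with equality for $A=[3]$. Hence \eqref{eq:conditions} holds and $a_1+a_2+a_3=\log\lvert\Lambda\rvert$. Combine \eqref{eq:rectangular} with \eqref{eq:symmetrization}.
\end{proof}

\begin{remark}
Vrana also determines the closure of the set of rates at which a \emph{single} product map sends $\Lambda^n$ onto a box \cite[Proposition 4.7]{vrana}. We have not needed this, and we do not revisit its converse part. Its direct part, however, follows from \eqref{eq:hit} by the standard sprinkling argument.

Given \eqref{eq:conditions}, lower each positive rate by $2\epsilon$, with $\epsilon$ small enough that it stays positive. Let $B=[N_1]\times[N_2]\times[N_3]$ be the resulting box and $t=\lfloor16\ln\lvert B\rvert\rfloor+1=O(n)$. Put $N'_\ell=tN_\ell$ if $a_\ell>0$ and $N'_\ell=1$ otherwise. By \eqref{eq:typical}, for large $n$ the hypothesis of \cref{lem:cover} holds for $P^n$ and the sides $N'_\ell$ with $\kappa=1$. Thus \eqref{eq:hit} says that if the elements of $I^n,J^n,K^n$ are selected independently with probabilities $1/N'_1,1/N'_2,1/N'_3$, then the product of the selected sets meets $\Lambda^n$ with probability at least $1/16$. For a random product map $\phi$ into $B$, the set $\phi^{-1}(w)$ is such a product with probabilities $1/N_\ell\ge1-(1-1/N'_\ell)^t$, so it can be coupled to contain $t$ independent products of the former kind. Hence $\Pr[\phi(\Lambda^n)\neq B]\le\lvert B\rvert e^{-t/16}<1$.
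\end{remark}

\end{document}
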